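\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Stable cohomological rigidity of quasitoric manifolds]{A short proof of the $p$-local stable cohomological rigidity of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of the theorem of Hasui and Kishimoto that cohomology ring isomorphisms between quasitoric manifolds of dimension $\le 2p^2-4$ are induced by $p$-local stable maps. It uses neither $K$-theory nor the $e$-invariant, and treats all primes at once.
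\end{abstract}

\maketitle

\baselineskip 18pt

\section{Introduction}

Cohomological rigidity is the property of a class of spaces that the integral cohomology ring determines each member up to homeomorphism. Much of the interest in this property comes from the quasitoric manifolds of Davis and Januszkiewicz \cite{DJ}. These are the closed $2n$-manifolds carrying an action of the $n$-torus which is locally modelled on the standard action on $\C^n$ and has a simple polytope as its orbit space; see \cite{BP} for an account.

The rigidity problem for these manifolds goes back to Masuda and Suh \cite{MS}, and the early positive results are surveyed in \cite{CMS}. In general the answer is negative: Fu, Gong, Ivanov, and Li \cite{FGIL} recently found, in each even dimension $\ge 8$, quasitoric manifolds which have isomorphic cohomology rings but different homotopy types. Their examples become homotopy equivalent after five suspensions, so they do not settle the following problem, posed in \cite{HK}.

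\begin{problem}
For a prime $p$, is the $p$-local stable homotopy type of a quasitoric manifold determined by its cohomology ring?
\end{problem}

In dimensions $<2p$, Hasui, Kishimoto, and Sato \cite{HKS} gave a positive answer by splitting the $p$-localized suspension into spheres. Hasui and Kishimoto \cite{HK} then reached a range which is quadratic in $p$. Following them, we call a homomorphism $\theta\colon H^*(X)\to H^*(Y)$ \emph{$p$-locally realized by a stable map} when some $h\colon\Sigma^\infty Y_{(p)}\to\Sigma^\infty X_{(p)}$ induces $\theta\otimes\Z_{(p)}$ on reduced cohomology with coefficients in $\Z_{(p)}$. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}
[Hasui and Kishimoto {\cite[Theorem 1.3]{HK}}]
\label{main}
Let $p$ be a prime, and let $M,N$ be quasitoric manifolds of dimension $\le 2p^2-4$. Then every graded ring isomorphism $H^*(M)\to H^*(N)$ is $p$-locally realized by a stable map.
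\end{theorem}

The realizing map is an equivalence by the Whitehead theorem, which gives the following.

\begin{corollary}
For $M,N$ as above, $H^*(M)\cong H^*(N)$ as graded rings implies $\Sigma^\infty M_{(p)}\simeq\Sigma^\infty N_{(p)}$.
\end{corollary}

The proof in \cite{HK} lifts the isomorphism to $K$-theory, extends the Adams $e$-invariant to maps into complexes with even cells, and builds the stable map one skeleton at a time by comparing the invariants of attaching maps. It rests on the injectivity of the $p$-local $e$-invariant in odd stems $\le 2p^2-7$, due to Adams and Toda, and it handles $p=2$ separately.

We keep one ingredient of that proof: the maps from $M$ and $N$ to a product $B$ of complex projective spaces, which are used in \cite[Theorem 4.2]{HK} to construct the lift to $K$-theory. Our idea is to factor $N\to B$ stably through $M\to B$. The obstruction is a single map from $N$ to the cofiber of $M\to B$, and counting dimensions of cells shows that it can be cancelled without changing anything in cohomology. About the homotopy groups of spheres we need only the classical fact that certain stems below $2p^2-2p-2$ have no $p$-torsion. No result of \cite{HK} is used.

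From now on $p$ is any prime, including $2$, and $H^*(-)$ is integral cohomology.

\section{Stable maps between evenly generated complexes}

This section records two standard consequences of obstruction theory. A \emph{complex} will mean a finite CW-complex whose only $0$-cell is the base point, and the base point is not counted among its cells. As in \cite{HK}, a complex is \emph{evenly generated} if all its cells have even dimension. The homology of such a complex is free on its cells, and restriction to any subcomplex is onto in cohomology.

We write $\{U,V\}$ for the group of homotopy classes of maps $\Sigma^\infty U_{(p)}\to\Sigma^\infty V_{(p)}$. It takes cofiber sequences in either variable to exact sequences, and $\{S^i,S^j\}=\pi^S_{i-j}\otimes\Z_{(p)}$, where $\pi^S_k$ is the $k$-th stable stem. For $f\in\{U,V\}$, the map induced on $\widetilde{H}^*(-;\Z_{(p)})$ is denoted by $f^*$.

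\begin{theorem}
[Serre \cite{S} and Toda {\cite[Theorem 4.15]{T}}]
\label{stems}
The group $\pi^S_k\otimes\Z_{(p)}$ is zero if
\begin{enumerate}
\item $k$ is odd and $k<2p-3$, or
\item $k$ is even, $k\ne 0$, and $k<2p^2-2p-2$.
\end{enumerate}
\end{theorem}

For odd $p$ the two bounds are the degrees of $\alpha_1$ and $\beta_1$; see also \cite[Theorems 1.1.13 and 1.1.14]{R}. For $p=2$ the statement concerns only negative $k$ and is trivial.

\begin{lemma}
\label{cells}
Let $U,V$ be complexes. If $\pi^S_{i-j}\otimes\Z_{(p)}=0$ whenever $U$ has an $i$-cell and $V$ has a $j$-cell, then $\{U,V\}=0$.
\end{lemma}

\begin{proof}
This is clear if each of $U,V$ has at most one cell. Otherwise one of them has a subcomplex such that both the subcomplex and the quotient have fewer cells, and we conclude by exactness and induction.
\end{proof}

\begin{proposition}
\label{vanishing}
Let $U,V$ be evenly generated complexes.
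\begin{enumerate}
\item If $\dim U\le 2p-2$, then $\{U,\Sigma V\}=0$.
\item If $\dim U\le 2p^2-4$ and all cells of $V$ have dimension $\ge 2p$, then every $f\in\{U,V\}$ with $f^*=0$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The cells of $\Sigma V$ have odd dimension $\ge 3$, so the stems occurring in (1) are odd and at most $2p-5$. Thus (1) follows from Theorem \ref{stems} (1) and Lemma \ref{cells}.

For (2), suppose first that $U=S^i$, and let $V'$ be the $(i-2)$-skeleton of $V$. In the exact sequence
$$\{S^i,V'\}\to\{S^i,V\}\to\{S^i,V/V'\},$$
the last group is the free module $H_i(V/V';\Z_{(p)})$ by the Hurewicz theorem, so $f^*=0$ implies that $f$ maps to zero there. The stems occurring in the first group are even, positive, and at most $(2p^2-4)-2p$, so this group vanishes by Theorem \ref{stems} (2) and Lemma \ref{cells}. Hence $f=0$.

In general we induct on the number of cells of $U$. A cell of least dimension forms a subcomplex $S^i\subset U$, on which $f$ vanishes by the previous case. So $f$ factors through some $f'\in\{U/S^i,V\}$. Since $U\to U/S^i$ is injective in cohomology, we have $(f')^*=0$, and $f'=0$ by induction.
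\end{proof}

\section{Realization of ring homomorphisms}

This section proves a realization theorem which contains Theorem \ref{main}. We will use the existence of minimal cell structures \cite[Proposition 4C.1]{H} in the following form: a simply connected CW-complex whose total integral homology is finitely generated, free, and concentrated in even degrees is homotopy equivalent to an evenly generated complex.

\begin{theorem}
\label{realization}
Let $X,Y$ be evenly generated complexes such that the ring $H^*(X)$ is generated by $H^2(X)$ and $\dim Y\le 2p^2-4$. Then every graded ring homomorphism $\theta\colon H^*(X)\to H^*(Y)$ is $p$-locally realized by a stable map.
\end{theorem}

\begin{proof}
Take a basis $x_1,\ldots,x_\ell$ of $H^2(X)$, and put $B=(\C P^n)^\ell$ with $n$ large. The classes $x_i$ and $\theta(x_i)$ define maps $\rho\colon X\to B$ and $\sigma\colon Y\to B$, respectively. In integral cohomology, $\rho^*$ is surjective and
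\begin{equation}
\label{compatible}
\sigma^*=\theta\circ\rho^*,
\end{equation}
as one checks on the ring generators of $H^*(B)$. Form the cofiber sequence
$$X\xrightarrow{\rho}B\xrightarrow{q}C\xrightarrow{\delta}\Sigma X.$$
Since $H^*(X)$ is free, $\rho^*$ is split surjective, and dually $\rho$ is split injective in integral homology. So the homology of $C$ is finitely generated, free, and concentrated in even degrees. As $C$ is simply connected, we may assume that it is evenly generated. Let $\iota\colon A\to C$ be the inclusion of its $(2p-2)$-skeleton. For the rest of the proof, maps and cohomology are stabilized and localized at $p$.

By \eqref{compatible} we have $(q\circ\sigma)^*=\theta\circ\rho^*\circ q^*=0$. The cells of $C/A$ have dimension $\ge 2p$, so the composite of $q\circ\sigma$ with $C\to C/A$ is zero by Proposition \ref{vanishing} (2). Hence there is $g\in\{Y,A\}$ making the following square commute.
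$$\xymatrix{&Y\ar[r]^g\ar[d]_\sigma&A\ar[d]^\iota\\
X\ar[r]^\rho&B\ar[r]^q&C\ar[r]^(.45)\delta&\Sigma X}$$
Moreover $g^*=0$, because $g^*\circ\iota^*=(q\circ\sigma)^*=0$ and $\iota^*$ is surjective.

By Proposition \ref{vanishing} (1) we have $\delta\circ\iota=0$, so $\iota=q\circ s$ for some $s\in\{A,B\}$. Then
$$q\circ(\sigma-s\circ g)=q\circ\sigma-\iota\circ g=0,$$
so $\sigma-s\circ g=\rho\circ h$ for some $h\in\{Y,X\}$. In cohomology this gives
$$h^*\circ\rho^*=\sigma^*-g^*\circ s^*=\sigma^*=\theta\circ\rho^*.$$
Since $\rho^*$ is surjective, $h$ realizes $\theta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to see that quasitoric manifolds satisfy the hypotheses of Theorem \ref{realization}, which is classical.

\begin{proposition}
[Davis and Januszkiewicz {\cite[Section 3 and Theorem 4.14]{DJ}}]
\label{quasitoric}
A quasitoric manifold is simply connected, its integral homology is free and concentrated in even degrees, and its cohomology ring is generated in degree $2$.
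\end{proposition}

\begin{proof}
[Proof of Theorem \ref{main}]
By Proposition \ref{quasitoric} and the existence of minimal cell structures, $M$ and $N$ are homotopy equivalent to evenly generated complexes $X$ and $Y$, and $H^*(X)$ is generated by $H^2(X)$. The homology of $Y$ is free on its cells, so $\dim Y=\dim N\le 2p^2-4$. Now apply Theorem \ref{realization}.
\end{proof}

\end{document}
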